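\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\P{\mathcal P}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{\bf The Allen-Cahn equation with truncated Laplacians: radial solutions through a running maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\vspace{10pt}

\begin{abstract}
We give a short proof of the description, due to Alfaro and Jouan, of the radial solutions to the Allen-Cahn equation driven by a truncated Laplacian $\P_k^\pm$. The radial equation turns out to be a single Volterra equation involving a running maximum. The contraction principle solves it, and the shape of the solutions can be read from it, for all $k$ at once and without any criterion for switching between ODE regimes. By a separate argument we also prove the conjecture of Alfaro and Jouan that a single positive initial value separates the sign-changing localized solutions from the sign-changing unbounded ones.
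\end{abstract}

\section{Introduction}\label{s:intro}

We study the radial solutions of the degenerate elliptic equations
\begin{equation}\label{eq-moins}
\P_k^-U+g(U)=0\quad\text{ in }\R^N,
\end{equation}
and
\begin{equation}\label{eq-plus}
\P_k^+U+g(U)=0\quad\text{ in }\R^N,
\end{equation}
where $1\leq k<N$ and $g$ is a bistable nonlinearity, such as $g(U)=U-U^3$. The truncated Laplacian $\P_k^-U$ is the sum of the $k$ smallest eigenvalues of $D^2U$, and $\P_k^+U$ is the sum of the $k$ largest ones.

\medskip

These operators come from geometry, see Sha \cite{Sha}, Wu \cite{Wu}, and Ambrosio and Soner \cite{AS}. For the Dirichlet problem and the maximum principle one may consult \cite{HL} and \cite{BGI}, and for Liouville theorems \cite{BGL}.

On radial functions, a truncated Laplacian acts in some places as a first order operator and elsewhere as the Laplacian of $\R^k$. Birindelli and Galise \cite{BG} constructed positive radial solutions to \eqref{eq-moins} that stay in the first order regime. Radial solutions of related equations in punctured balls were studied by Birindelli, Demengel and Leoni \cite{BDL}.

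The work closest to ours is that of Alfaro and Jouan \cite{AJ}. They proved that a radial solution to \eqref{eq-plus} exists and is unique for each value at the origin. They described all these solutions when $k=1$. When $k\geq2$ they left an interval of initial values undecided, and conjectured that it reduces to a point. Their proof determines the regime in which a solution starts and the points where it changes regime, by differentiating $u''-u'/r$ up to twice. The pieces are then glued case by case. This relies on a phase plane analysis when $k=1$, and on the oscillation theory of \cite{MMP} when $k\geq2$.

\medskip

Our starting point is that, after a change of unknown, the radial equation reads $\min\{y-h,y'\}=0$. This is the reflection problem of Skorokhod \cite{Sko}, whose solution $y$ is the running maximum of $h$. Since taking a maximum is a Lipschitz operation, one fixed point argument deals with the two regimes, with the passages between them, and with the singularity at $r=0$. The shape of the solutions then follows from sign considerations. The only outside results that we use are the contraction principle and the Cauchy-Lipschitz theorem.

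\section{Main results}\label{s:results}

The following hypothesis is in force throughout.

\begin{assumption}[Bistable nonlinearity]\label{ass}
The function $g\in\mathcal C^1(\R)$ is odd and, for some $0<\beta<\alpha$,
\begin{enumerate}
\item[(i)] $g$ is positive on $(0,\alpha)$ and negative on $(\alpha,+\infty)$,
\item[(ii)] $g'$ is positive on $[0,\beta)$ and negative on $(\beta,+\infty)$.
\end{enumerate}
\end{assumption}

In \cite{AJ} it is also assumed that $g''(\beta)$ exists and is negative. We do not need this. Our notion of solution is that of \cite{AJ}, with the continuity of $u'$ (used there in the proof of Lemma 4.1) made explicit.

\begin{defi}[Radial solutions]\label{def:radial}
Let $0<R\leq+\infty$, and let $u\in\mathcal C^1([0,R))$ be piecewise $\mathcal C^2$, with $u'(0)=0$. We call $u$ a radial solution if $U(x):=u(|x|)$ satisfies the equation in $B(0,R)$, away from the spheres where $u''$ jumps, and if either $R=+\infty$ or $|u(r)|+|u'(r)|\to+\infty$ as $r\nearrow R$. It is localized if $R=+\infty$ and $u(+\infty)=0$.
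\end{defi}

\begin{rem}[Reduction to $\P_k^+$]
The map $U\mapsto-U$ exchanges the solutions to \eqref{eq-moins} and to \eqref{eq-plus}. We therefore state the results for \eqref{eq-plus} only.
\end{rem}

Since $g$ is $\mathcal C^1$ and vanishes at $\alpha$, the function
\begin{equation}\label{def:Phi}
\Phi(\xi):=\frac{g^2(\beta)}k\int_\beta^\xi\frac{ds}{g(s)}-\int_\beta^\alpha g(s)\,ds,\qquad\beta\leq\xi<\alpha,
\end{equation}
increases from a negative value to $+\infty$. We may thus define $\beta<\underline\xi\leq\overline\xi<\alpha$ by
\begin{equation}\label{def:xi}
\Phi(\underline\xi)=\frac{k-1}k\int_0^\beta g(s)\,ds,\qquad\Phi(\overline\xi)=\frac{k-1}k\,(\alpha+\beta)\,g(\beta).
\end{equation}

\begin{theo}[Radial solutions, after Alfaro and Jouan]\label{th:main}
Let $1\leq k<N$. For each $\xi\in\R$, equation \eqref{eq-plus} has exactly one radial solution with $u(0)=\xi$. It behaves as follows.
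\begin{enumerate}
\item[(i)] For $\xi\in\{-\alpha,0,\alpha\}$: $R=+\infty$ and $u\equiv\xi$.
\item[(ii)] For $\xi<-\alpha$: $u'<0$ on $(0,R)$ and $u(R^-)=-\infty$.
\item[(iii)] For $\xi>\alpha$: $u'>0$ on $(0,R)$ and $u(R^-)=+\infty$.
\item[(iv)] For $-\alpha<\xi<0$: $R=+\infty$, $u'>0$ on $(0,+\infty)$ and $u(+\infty)=0$.
\item[(v)] There is $\xi^{**}\in[\underline\xi,\overline\xi]$ such that the following holds.
\begin{enumerate}
\item[(a)] For $\overline\xi<\xi<\alpha$: $u'<0$ on $(0,R)$ and $u(R^-)=-\infty$.
\item[(b)] For $\xi=\xi^{**}$: $R=+\infty$, $u'<0$ on $(0,+\infty)$ and $u(+\infty)=-\alpha$.
\item[(c)] For $0<\xi<\underline\xi$: $R=+\infty$, $u(+\infty)=0$ and, for some $b>0$ with $u(b)<0$, we have $u'<0$ on $(0,b)$ and $u'>0$ on $(b,+\infty)$.
\end{enumerate}
\end{enumerate}
\end{theo}

This contains both main theorems of \cite{AJ}. When $k=1$, the right-hand sides in \eqref{def:xi} vanish. Hence $\underline\xi=\xi^{**}=\overline\xi$ is the zero of $\Phi$, which is the critical value $\xi^*$ of \cite{AJ}, and we obtain \cite[Theorem 2.5]{AJ}. When $k\geq2$ we obtain \cite[Theorem 2.6]{AJ}, with the explicit bounds of \cite[Theorem 3.8]{AJ}.

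We say that a solution is {\it of type} $(a)$, $(b)$ or $(c)$ when it has the behaviour described in the corresponding item. Our second result, which is not needed for the first, is the conjecture of \cite{AJ}. It completes the description for every $k$.

\begin{theo}[A single threshold]\label{th:sharp}
The solution is of type $(c)$ for all $\xi\in(0,\xi^{**})$, and of type $(a)$ for all $\xi\in(\xi^{**},\alpha)$.
\end{theo}

\medskip

In Section \ref{s:preli} we derive and solve the integral equation. In Section \ref{s:radial} we prove Theorem \ref{th:main} (subsections \ref{ss:neg} to \ref{ss:energy}) and then Theorem \ref{th:sharp} (subsection \ref{ss:sharp}).

\section{Preliminaries}\label{s:preli}

\subsection{The radial equation as a reflection problem}\label{ss:reflection}

At $|x|=r>0$, the Hessian of $U(x)=u(|x|)$ has the eigenvalues $u''(r)$, once, and $u'(r)/r$, $N-1$ times. Since $k\leq N-1$, equation \eqref{eq-plus} reads
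\begin{equation}\label{max}
\max\Big\{\frac kru'+g(u),\ u''+\frac{k-1}ru'+g(u)\Big\}=0.
\end{equation}
To the function $u$ we attach
$$
f:=g\circ u,\qquad F(r):=\int_0^rt^{k-1}f(t)\,dt,\qquad h:=\frac{r^k}kf-F,\qquad q:=-r^{k-1}u',\qquad y:=q-F.
$$
The two entries in \eqref{max} are $-kr^{-k}(y-h)$ and $-r^{1-k}y'$. Hence \eqref{max} is equivalent to
\begin{equation}\label{min}
\min\{y-h,\ y'\}=0.
\end{equation}
The next lemma is Skorokhod's \cite{Sko}, in our setting.

\begin{lem}[Running maximum]\label{lem:max}
Every radial solution satisfies
\begin{equation}\label{running}
y(r)=\max_{[0,r]}h,\qquad0\leq r<R.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{min}, $y$ is nondecreasing and $y\geq h$, so $y(r)\geq\max_{[0,r]}h$. Since $y(0)=h(0)=0$, there is a largest $s\in[0,r]$ with $y(s)=h(s)$. By \eqref{min} again, $y$ is constant on $[s,r]$, so $y(r)=h(s)$.
\end{proof}

For any continuous $u$, put
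\begin{equation}\label{def:Q}
Q[u](r):=F(r)+\max_{[0,r]}h=\max_{0\leq s\leq r}\int_0^rt^{k-1}g\big(u(\max\{s,t\})\big)\,dt.
\end{equation}
Then \eqref{running} says that $q=Q[u]$. Together with $u(0)=\xi$, it is thus equivalent to
\begin{equation}\label{volterra}
u(r)=\xi-\int_0^rt^{1-k}Q[u](t)\,dt.
\end{equation}
The integrand is continuous, and is $O(t)$ as $t\to0$. So any continuous solution to \eqref{volterra} is $\mathcal C^1$, has $u'(0)=0$, and satisfies \eqref{running}.

\subsection{Some tools for the integral equation}\label{ss:tools}

\begin{lem}[Cauchy problem]\label{lem:cauchy}
For each $\xi\in\R$, equation \eqref{volterra} has a continuous solution $u_\xi$ on an interval $[0,R_\xi)$, of which every continuous solution is a restriction. If $R_\xi<+\infty$ then $u_\xi$ is unbounded. For fixed $r$, the map $\xi\mapsto u_\xi(r)$ is defined on an open set and is continuous.
\end{lem}

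\begin{proof}
Consider first a globally Lipschitz nonlinearity, with constant $L$. The last expression in \eqref{def:Q} gives
$$
t^{1-k}\big|Q[u](t)-Q[w](t)\big|\leq\frac{Lt}k\max_{[0,t]}|u-w|.
$$
Since $\int_0^r\frac{Lt}ke^{Lt^2/k}dt\leq\frac12e^{Lr^2/k}$, the right-hand side of \eqref{volterra} is a $\frac12$-contraction of $\mathcal C([0,T])$ for the norm $\|u\|:=\max_{[0,T]}e^{-Lr^2/k}|u(r)|$, for any $T>0$. This gives a unique global solution, and $\|u_\xi-u_\eta\|\leq2|\xi-\eta|$.

For our $g$, apply this to the continuous function that equals $g$ on $[-M,M]$ and is constant on each side of this interval. The equation is unchanged as long as $|u|\leq M$, so letting $M\to+\infty$ gives the first two claims. For the last one, take $M>\max_{[0,r]}|u_\xi|$.
\end{proof}

\begin{lem}[Reading the formula]\label{lem:rules}
Let $u=u_\xi$ and $R=R_\xi$.
\begin{enumerate}
\item[(i)] For $0<r<R$, we have $f(r)\leq-\frac kru'(r)\leq\max_{[0,r]}f$.
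\item[(ii)] If $0\leq b<r<R$, $u'(b)=0$ and $f<0$ on $[b,r]$, then $u'(r)>0$.
\item[(iii)] On any open interval where $f$ is nonincreasing, or where both $u'$ and $f$ are negative, $u$ is $\mathcal C^2$ and
\begin{equation}\label{SOE}
u''+\frac{k-1}ru'+g(u)=0.
\end{equation}
\item[(iv)] If $u$ has a finite limit $\ell$ at $R$, then $R=+\infty$ and $g(\ell)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Each integral in \eqref{def:Q} is at most $\frac{r^k}k\max_{[0,r]}f$, and the one with $s=r$ equals $\frac{r^k}kf(r)$.

$(ii)$ We must show that $F(r)+h(s)<0$ for all $s\in[0,r]$. Note that $F$ decreases on $[b,r]$. If $s\leq b$, then $F(r)+h(s)<F(b)+h(s)\leq q(b)=0$. If $s>b$, then $F(r)+h(s)\leq F(s)+h(s)=\frac{s^k}kf(s)<0$.

$(iii)$ We have
\begin{equation}\label{hprime}
h'=\frac{r^k}kf'.
\end{equation}
So $h$ is nonincreasing in the first case. In the second case $y-h=q-\frac{r^k}kf>0$. In both cases the running maximum $y$ is constant on the interval, which gives \eqref{SOE}.

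$(iv)$ As $u$ is bounded, $R=+\infty$. By \eqref{def:Q},
$$
\Big|q(r)-\frac{r^k}kg(\ell)\Big|\leq\int_0^rt^{k-1}\sup_{[t,+\infty)}|f-g(\ell)|\,dt=o(r^k)\quad\text{ as }r\to+\infty.
$$
Thus $u'(r)/r\to-g(\ell)/k$, and the boundedness of $u$ forces $g(\ell)=0$.
\end{proof}

The lower bound in $(i)$ is noted in \cite[subsection 4.3]{AJ}. For $\mathcal C^2$ solutions, a statement close to the first case of $(iii)$ is \cite[Lemma 2.3]{BDL}.

\section{Radial solutions}\label{s:radial}

In this section $u=u_\xi$ and $R=R_\xi$. We first find the shape of $u$, and then check that $u$ is a radial solution. If $g(\xi)=0$, the constant $\xi$ solves \eqref{volterra}, which is item $(i)$ of Theorem \ref{th:main}.

\subsection{Starting with $g(\xi)<0$}\label{ss:neg}

Items $(iii)$ and $(iv)$ of Theorem \ref{th:main} are the case $b=0$ of the following lemma.

\begin{lem}[Going up]\label{lem:up}
Assume $u'(b)=0$ and $g(u(b))<0$ for some $b\in[0,R)$. Then $u'>0$ on $(b,R)$. If $u(b)>\alpha$, then $u(R^-)=+\infty$. If $-\alpha<u(b)<0$, then $R=+\infty$ and $u(+\infty)=0$.
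\end{lem}

\begin{proof}
Let $[b,c)$ be the largest interval starting at $b$ on which $f<0$. By Lemma \ref{lem:rules} $(ii)$, $u'>0$ on $(b,c)$. Suppose $c<R$. Then $u$ increases to a zero of $g$ through values where $g<0$, so $u<0$ on $[b,c)$ and $u(c)=0$. But Lemma \ref{lem:rules} $(i)$ gives $u'\leq-\frac rkg(u)\leq-Cu$ on $[b,c]$, for some constant $C$. So $e^{Cr}u$ is nonincreasing and $u(c)<0$, a contradiction. Hence $c=R$, and Lemma \ref{lem:rules} $(iv)$ identifies the limit of $u$.
\end{proof}

\subsection{Starting with $g(\xi)>0$}\label{ss:pos}

By Lemma \ref{lem:rules} $(i)$, $u'(r)<0$ whenever $r>0$ and $g(u(r))>0$. So there is a largest $b\in(0,R]$ such that $u'<0$ on $(0,b)$, and
\begin{equation}\label{stop}
b<R\quad\Longrightarrow\quad u'(b)=0\ \text{ and }\ g(u(b))\leq0.
\end{equation}
If $\xi<-\alpha$, this forces $b=R$, and $u(R^-)=-\infty$ by Lemma \ref{lem:rules} $(iv)$. This is item $(ii)$ of Theorem \ref{th:main}.

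\begin{lem}[Going down]\label{lem:down}
If $0<\xi<\alpha$, then $u$ is of type $(a)$, $(b)$ or $(c)$. In the last case $u(b)>-\alpha$.
\end{lem}

\begin{proof}
We claim that $u$ becomes negative on $(0,b)$. If not, $u$ and $f$ are positive on $(0,b)$, so $q=F+y$ is positive and increasing there. Then $b=R$ by \eqref{stop}, and Lemma \ref{lem:rules} $(iv)$ gives $R=+\infty$ and $u(+\infty)=0$. By the monotonicity of $q$ and Lemma \ref{lem:rules} $(i)$,
$$
u(r)\geq u(r)-u(2r)=\int_r^{2r}t^{1-k}q(t)\,dt\geq r(2r)^{1-k}q(r)\geq\frac{2^{1-k}}k\,r^2g(u(r)).
$$
For large $r$ this contradicts $g'(0)>0$, and the claim follows.

If $b=R$, Lemma \ref{lem:rules} $(iv)$ now shows that $u$ is of type $(a)$ or $(b)$. If $b<R$, then $-\alpha\leq u(b)<0$ by \eqref{stop}. By Lemma \ref{lem:rules} $(iii)$, $u$ is a nonconstant solution to \eqref{SOE} just to the left of $b$. Since $u'(b)=0$, the Cauchy-Lipschitz theorem excludes $u(b)=-\alpha$. So Lemma \ref{lem:up} applies, and $u$ is of type $(c)$.
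\end{proof}

\subsection{Existence and uniqueness}\label{ss:exist}

By Lemmas \ref{lem:max} and \ref{lem:cauchy}, any radial solution starting from $\xi$ is a restriction of $u$. It is not a proper restriction, because of the blow-up condition in Definition \ref{def:radial}. This proves uniqueness.

Let us check that $u$ is a radial solution. We have seen that $|u(R^-)|=+\infty$ if $R<+\infty$, and that $u$ changes monotonicity at most once. Since $g$ changes monotonicity twice, \eqref{hprime} shows that $[0,R)$ splits into finitely many intervals on which $h$ is monotone. On such an interval, with left end $a$, we have $y=\max\{y(a),h\}$. Cutting each interval at most once more, we get finitely many pieces on each of which $y$ is constant or $y=h$. As $y$ is nondecreasing and $y\geq h$, \eqref{min} holds on each piece.

On each piece $u$ solves either \eqref{SOE} or $u'=-\frac rkg(u)$, so it is $\mathcal C^2$ up to the endpoints that lie in $(0,R)$. As $r\to0$, Lemma \ref{lem:rules} $(i)$ gives $u'(r)/r\to-g(\xi)/k$, and either equation then gives $u''(r)\to-g(\xi)/k$. So $U$ is $\mathcal C^2$ near the origin and $D^2U(0)=-\frac{g(\xi)}k\mathrm{Id}$, whence \eqref{eq-plus} holds at the origin too.

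\subsection{Finding the type from the energy}\label{ss:energy}

It remains to prove item $(v)$. The energy bounds and the connectedness argument below are adapted from the proof of \cite[Theorem 3.8]{AJ}.

Let $0<\xi<\alpha$. By Lemma \ref{lem:down}, the set of $r\in(0,b)$ such that $-\alpha<u(r)<\beta$ is a nonempty interval $(\rho,d)$, and $u(d^-)\in[-\alpha,0)$. Equation \eqref{SOE} holds on $(\rho,d)$: apply the first case of Lemma \ref{lem:rules} $(iii)$ where $u>-\beta$, and the second where $u<0$. Put
$$
W(s):=\int_s^\alpha g(t)\,dt,\qquad E:=\frac12u'^2-W(u).
$$
The function $W$ is even, positive on $(-\alpha,\alpha)$ and zero at $\pm\alpha$, and
\begin{equation}\label{Eprime}
E'=-\frac{k-1}ru'^2\leq0\quad\text{ on }(\rho,d).
\end{equation}
The sign of $E(d^-)$ determines the type. Indeed:
\begin{itemize}
\item in type $(a)$, $u(d)=-\alpha$ and $E(d^-)=\frac12u'^2(d)>0$;
\item in type $(b)$, $d=+\infty$ and $\frac12u'^2\to E(d^-)$, so $E(d^-)=0$ because $u$ is bounded;
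\item in type $(c)$, $d=b$ and $E(d^-)=-W(u(b))<0$.
\end{itemize}

If $\xi\leq\beta$, then $\rho=0$ and $E(d^-)\leq E(0)=-W(\xi)<0$, so $u$ is of type $(c)$.

If $\xi>\beta$, then $f$ increases on $[0,\rho]$, and the two bounds in Lemma \ref{lem:rules} $(i)$ coincide there. Thus $u'=-\frac rkg(u)$ on $[0,\rho]$, and separating variables gives
\begin{equation}\label{rho}
\rho^2=2k\int_\beta^\xi\frac{ds}{g(s)},\qquad E(\rho)=\frac{\rho^2g^2(\beta)}{2k^2}-W(\beta)=\Phi(\xi).
\end{equation}
By \eqref{Eprime},
$$
E(\rho)-E(d^-)=\frac{k-1}k\int_\rho^d\frac{k|u'|}r\,|u'|\,dr.
$$
On $(\rho,d)$, Lemma \ref{lem:rules} $(i)$ gives $\max\{g(u),0\}\leq k|u'|/r\leq g(\beta)$, while $u$ decreases from $\beta$ to a value in $[-\alpha,0)$. In view of \eqref{def:xi}, we obtain
$$
\Phi(\xi)-\Phi(\overline\xi)\leq E(d^-)\leq\Phi(\xi)-\Phi(\underline\xi).
$$
So $u$ is of type $(a)$ if $\xi>\overline\xi$, and of type $(c)$ if $\xi<\underline\xi$.

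Finally, let $S_a$, $S_b$, $S_c$ be the sets of $\xi\in(0,\alpha)$ giving each type. By Lemma \ref{lem:down}, they form a partition of $(0,\alpha)$, and
$$
S_a=\{\xi:u_\xi(r)<-\alpha\text{ for some }r\},\qquad S_c=\{\xi:u_\xi(r)<u_\xi(r')\text{ for some }r<r'\}.
$$
These two sets are open by Lemma \ref{lem:cauchy}, and we have just seen that they are nonempty. Since $(0,\alpha)$ is connected, $S_b$ contains a point $\xi^{**}$, which has to lie in $[\underline\xi,\overline\xi]$. Theorem \ref{th:main} is proved.\qed

\subsection{Uniqueness of the threshold}\label{ss:sharp}

We now prove Theorem \ref{th:sharp}, for which we may assume $k\geq2$. It is enough to show that $S_b=\{\xi^{**}\}$. Indeed, each of the intervals $(0,\xi^{**})$ and $(\xi^{**},\alpha)$ then lies, by connectedness, in one of the open sets $S_a$, $S_c$. The first meets $S_c$ and the second meets $S_a$.

We compare two solutions at equal heights, with the energy weighted by $r^{2k-2}$. Both devices come from the separation argument of Peletier and Serrin \cite{PS1,PS2} for ground states.

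Suppose that $\xi_1<\xi_2$ belong to $S_b$. We use the index $i=1,2$ for the objects attached to $\xi_i$. For $s\in(-\alpha,\beta]$, define $r_i(s)\geq\rho_i$ by $u_i(r_i(s))=s$, and put
$$
v_i(s):=-u_i'(r_i(s))>0,\qquad e_i(s):=E_i(r_i(s))=\frac12v_i^2(s)-W(s).
$$
We have $e_i\geq0$, since $E_i$ decreases to $0$. Also, by \eqref{Eprime},
\begin{equation}\label{system}
r_i'=-\frac1{v_i},\qquad e_i'=(k-1)\frac{v_i}{r_i}\qquad\text{ on }(-\alpha,\beta).
\end{equation}
With $m:=2k-2$, consider the continuous function
$$
\Psi:=r_2^m\,e_2-\max\{r_1,r_2\}^m\,e_1.
$$
By \eqref{rho}, $\rho_1<\rho_2$ and $\Psi(\beta)=\rho_2^m\big(\Phi(\xi_2)-\Phi(\xi_1)\big)>0$. Let $(\sigma,\beta]$ be the largest interval ending at $\beta$ on which $\Psi>0$. There $e_2>e_1$, that is $v_2>v_1$. So $r_2-r_1$ is increasing, and vanishes at most once. Away from its zero, \eqref{system} gives
$$
\Psi'=\begin{cases}
\displaystyle(k-1)\,r_2^m\,v_1^2\Big(\frac1{r_2v_2}-\frac1{r_1v_1}\Big)&\text{ where }r_1<r_2,\\[12pt]
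\displaystyle m\,W\,\Big(\frac{r_2^{m-1}}{v_2}-\frac{r_1^{m-1}}{v_1}\Big)&\text{ where }r_1>r_2.
\end{cases}
$$
Both expressions are negative. Hence $\Psi\geq\Psi(\beta)$ on $(\sigma,\beta]$, which forces $\sigma=-\alpha$.

Since $r_2^mv_2^2\geq2r_2^me_2\geq2\Psi$, we deduce that $q_2\geq\delta:=\sqrt{2\Psi(\beta)}$ on $[\rho_2,+\infty)$. Therefore
$$
u_2(r)+\alpha\geq u_2(r)-u_2(2r)=\int_r^{2r}t^{1-k}q_2(t)\,dt\geq\delta\,r(2r)^{1-k},\qquad r\geq\rho_2.
$$
As $g'(-\alpha)<0$, there is $\gamma>0$ such that $g(u_2)\leq-\gamma(u_2+\alpha)$ for large $r$. By \eqref{SOE},
$$
q_2'(r)=r^{k-1}g(u_2(r))\leq-\gamma\delta\,2^{1-k}\,r\quad\text{ for large }r,
$$
which contradicts $q_2>0$. Theorem \ref{th:sharp} is proved.\qed

\subsection{Further comments}\label{ss:final}

{\bf Other nonlinearities.} Section \ref{s:preli} only uses that $g$ is $\mathcal C^1$. So for any such $g$, bistable or not, a radial solution is determined by its value at the origin and solves \eqref{volterra}.

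\medskip

\noindent{\bf Less regular solutions.} The proof of Lemma \ref{lem:max} still works if $u\in\mathcal C^1([0,R))$, $u'(0)=0$, $u'$ is locally absolutely continuous on $(0,R)$, and \eqref{max} holds almost everywhere. The uniqueness in Theorem \ref{th:main} thus extends to the maximal solutions in this larger class, where infinitely many changes of regime are {\it a priori} allowed.

\end{document}
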